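\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\newcommand{\N}{\mathbb N}\newcommand{\Z}{\mathbb Z}\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\A}{\mathcal A}\newcommand{\W}{\mathcal W}\newcommand{\Lev}{\mathcal T}
\newcommand{\MM}{\mathbf M}\newcommand{\n}{\mathbf n}\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}\newcommand{\leb}{\boldsymbol\lambda}
\DeclareMathOperator{\rad}{rad}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step~#1 (#2):}}

\begin{document}
\title{Logarithmic factors in the $L^p$ sampling numbers\\ of the Fourier-analytic Barron space}
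\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider the smallest worst-case $L^p$ error with which Barron functions of smoothness $\sigma>0$ on the $d$-dimensional cube can be recovered from $m$ point samples. Voigtlaender showed that it is of order
\[ m^{-\frac1{\max\{p,2\}}-\frac\sigma d} \]
up to a power of $\ln m$. We prove that this is the exact order if and only if $p<2$ or $p=\infty$. For $2\le p<\infty$, the additional factor tends to infinity and is at most $(\ln m)^{1/p}$; for $p=2$ it is at least $(\ln m)^{0.15}$. For randomized algorithms, the factor disappears for every $p$. Independent uniform points are optimal in the worst case exactly when $p<2$. For the upper bound with $p\ge2$, we remove the iterated logarithm from the Bourgain--Talagrand selection theorem for the characters of $(\Z/Q\Z)^d$.
\end{abstract}

\section{Introduction}

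Barron \cite{Barron} showed that shallow neural networks approximate a function at a dimension-independent rate if its Fourier transform has a finite first moment. Voigtlaender \cite{V} studied how well such functions can be recovered from $m$ optimally placed samples. For smoothness $\sigma>0$ and $1\le p\le\infty$, he proved that the optimal $L^p$ error $s_m$ satisfies
\begin{equation}\label{eq:old}
m^{-\lambda_p}\lesssim s_m\lesssim(\ln m)^{(4+8\sigma/d)/\max\{p,2\}}\,m^{-\lambda_p},
\qquad \lambda_p:=\frac1{\max\{p,2\}}+\frac\sigma d .
\end{equation}
His lower bound also holds for randomized algorithms. The two bounds match only for $p=\infty$, which leaves the following question:
\begin{equation}\tag{$\ast$}\label{eq:Q}
\text{Is $m^{-\lambda_p}$ the exact order of the optimal error?}
\end{equation}
We answer \eqref{eq:Q} for all $p,\sigma,d$, both for deterministic and for randomized algorithms.

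\subsection{Definition of the Barron space and sampling numbers}

Throughout, $d\in\N$, $\sigma>0$ and $\Omega:=[-\frac12,\frac12]^d$.

\begin{definition}
The \emph{Barron space} $B^\sigma$ consists of all $f:\Omega\to\R$ for which
\[
\|f\|_{B^\sigma}:=\inf\Big\{\int_{\R^d}(1+|\xi|)^\sigma|F(\xi)|\,d\xi\ :\ f(x)=\int_{\R^d}F(\xi)e^{2\pi i\langle x,\xi\rangle}d\xi\ \text{ on }\Omega\Big\}<\infty .
\]
\end{definition}

\begin{definition}
The \emph{sampling numbers} of a normed space $V$ of continuous functions on $\Omega$ are
\[
s_m(V;L^p):=\inf_{x_1,\dots,x_m\in\Omega}\ \inf_{T:\R^m\to L^p}\ \sup_{\|f\|_V\le1}\|f-T(f(x_1),\dots,f(x_m))\|_{L^p}.
\]
For the \emph{randomized sampling numbers} $s^{\rm ran}_m(V;L^p)$, the points and the map $T$ are random, with a distribution that does not depend on $f$, and the error for each $f$ is replaced by its expectation.
\end{definition}

For a finite set $X\subset\Omega$, put $\rad(X;V,L^p):=\sup\{\|f\|_{L^p}:\|f\|_V\le1,\ f|_X=0\}$. The best worst-case error attainable with the points $X$ lies between this radius and twice this radius. For the lower estimate, note that $f$ and $-f$ give the same data. For the upper one, output any element of the unit ball that fits the data.

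\subsection{Main results}

Let $p_0:=1/\log_2(4/\pi)=2.869\ldots$

\begin{theorem}\label{thm:main}
Let $m\ge3$. If $1\le p<2$, then
\[ s_m(B^\sigma;L^p)\asymp m^{-\frac12-\frac\sigma d}. \]
If $2\le p<\infty$, then
\[ \Lambda_p(m)\cdot m^{-\frac1p-\frac\sigma d}\lesssim s_m(B^\sigma;L^p)\lesssim(\ln m)^{1/p}\cdot m^{-\frac1p-\frac\sigma d}, \]
where
\[
\Lambda_p(m):=\begin{cases}(\ln m)^{1/p-1/p_0},&\text{if }p<p_0,\\ (\ln\ln m)^{\beta_p},&\text{if }p\ge p_0,\end{cases}
\qquad \beta_p:=\frac{\ln(1+2^{1-p})}{p\ln12}>0 .
\]
\end{theorem}

\begin{theorem}\label{thm:random}
Let $1\le p\le\infty$ and $m\ge3$.
\begin{enumerate}
\item[(a)] We have $s^{\rm ran}_m(B^\sigma;L^p)\asymp m^{-\lambda_p}$.
\item[(b)] Let $X_m$ consist of $m$ independent uniform points in $\Omega$. Then
\[
\EE\rad(X_m;B^\sigma,L^p)\asymp m^{-\lambda_p}\quad\text{if }p<2,\qquad
\EE\rad(X_m;B^\sigma,L^p)\gtrsim\Big(\frac{\ln m}m\Big)^{\lambda_p}\quad\text{if }p\ge2 .
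\]
\end{enumerate}
\end{theorem}

\begin{remark*}
1) The implied constants depend on $d$, $\sigma$ and $p$. The expectation in (b) may be read as an outer expectation.

2) For deterministic algorithms, the answer to \eqref{eq:Q} is thus positive exactly when $p<2$ or $p=\infty$. Randomization improves the order of the error exactly when $2\le p<\infty$.

3) In \cite[Section~1.3]{V} it is asked whether independent uniform points are as good as optimal points. They are if $p<2$. If $p\ge2$, they are worse by a factor of order at least $(\ln m)^{\sigma/d}$.

4) We do \emph{not} determine the exact deterministic order for $2\le p<\infty$. For $p=2$, we narrow the exponent of $\ln m$ from $[0,2+4\sigma/d]$ to $[0.151,\frac12]$. The remaining gap is tied to long arithmetic progressions in dense sets; see the end of Section~\ref{sec:lower}.
\end{remark*}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:random}]
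The bound $s_m\ge s_m^{\rm ran}\gtrsim m^{-\lambda_p}$ is \cite[Theorem~3.2]{V}, and the upper bound for $s_m\ge s_m^{\rm ran}$ with $p=\infty$ is part of \eqref{eq:old}. The remaining upper bounds are Theorems~\ref{thm:small}, \ref{thm:large} and~\ref{thm:ran}. The remaining lower bounds are Theorem~\ref{thm:lower}.
\end{proof}

The upper bound for $p\ge2$ rests on a discrete result. For a function $f$ on a finite abelian group, let $\|f\|_A$ be the sum of the moduli of its coefficients in the basis of characters.

\begin{theorem}\label{thm:discrete}
Let $Q\ge2$, $G=(\Z/Q\Z)^d$, $N=Q^d$ and $0<\delta\le1$. There is a set $X\subset G$ with $|X|\le4\delta N$ such that every $f:G\to\R$ that vanishes on $X$ satisfies
\[ \sum_{x\in G}|f(x)|^2\le C(d)\cdot\frac{\ln(e/\delta)}\delta\cdot\ln N\cdot\|f\|_A^2 . \]
\end{theorem}

\subsection{Discussion of related work}

\subsubsection{Results related to Barron and Wiener spaces}

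We know of no earlier improvement of \eqref{eq:old} for the Barron space itself. Its periodic relatives, the weighted Wiener spaces, have been studied by sparse recovery methods in \cite{JUV,Tem,MSU,ABG}. For $d=1$ and $p\ge2$, the bounds of \cite{MSU,ABG} contain the factor $(\ln m)^{3(\sigma+1/p)}$. The lower bounds for these spaces in \cite{Moe} come from Gelfand numbers and contain no logarithm when $d=1$. For Sobolev spaces, the power of random points was determined by Krieg and Sonnleitner \cite{KS}.

\subsubsection{Results related to subsystems of orthonormal systems}

For fixed $\delta$, Theorem~\ref{thm:discrete} says that the $L^1$ and $L^2$ norms agree up to a factor $C\sqrt{\ln N}$ on the span of all but $4\delta N$ characters. For general bounded orthonormal systems, Bourgain and Talagrand (see \cite{Tal}) obtained $\sqrt{\ln N\ln\ln N}$ for a small proportion of the system, and \cite{GMPT} gives $\sqrt{\ln N}(\ln\ln N)^{5/2}$ for every proportion. Burstein, Iosevich and Krause \cite{BIK} recently obtained $\sqrt{\ln N\ln\ln N}$ for every proportion. Their theorem, inserted into Section~\ref{sub:large}, would give $(\ln m\ln\ln m)^{1/p}$ in place of our $(\ln m)^{1/p}$.

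In the other direction, Bourgain showed for the Walsh system that $\sqrt{\ln N}$ cannot be lowered. Siegel \cite{Sie} proved a logarithmic lower bound for the trigonometric system, in the dual problem of recovery from Fourier coefficients. The cube construction behind our lower bound for $p<p_0$ belongs to this line of work, and we claim no novelty for it. For $p\ge p_0$ we use the theorem of Kelley and Meka \cite{KM} instead.

\subsection{Proof techniques and structure of the paper}

Section~\ref{sec:upper} contains the upper bounds.
\begin{itemize}
\item For $p<2$, we estimate the distribution function of a function that vanishes on the samples. We use a different Maurey net (see \cite{Carl}) at each height, and local polynomial fits in the spirit of \cite{KS}.
\item For $p\ge2$, we apply Theorem~\ref{thm:discrete} to finite differences on a sequence of grids.
\item The randomized algorithm repeatedly estimates the residual by Monte Carlo, as in \cite{Kri}, and projects onto a weighted $\ell^1$ ball after each round.
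\end{itemize}
Section~\ref{sec:discrete} proves Theorem~\ref{thm:discrete}. Its starting point is the entropic descent of \cite{BIK}, which loses a factor $\ln\ln N$ from an entropy and a factor $\ln N$ for naming a point of $G$. We show that much of the energy of $f$ lies in small sets with short descriptions. Points of these sets are cheap to name, so the two losses no longer multiply. For the large values of $f$, we count additive configurations by their dimension, as in \cite{Green}, and use a rank bound of the type found in \cite{BDWY}. For the small values, we use random Riesz products.

Section~\ref{sec:lower} proves the lower bounds by placing bump functions on additive patterns of cells that contain no sample.

\subsection{Notation}

We write $e_k(x):=e^{2\pi i\langle k,x\rangle}$, identify $\Omega$ with $\T^d=\R^d/\Z^d$ where convenient, and denote Lebesgue measure by $\leb$. The letters $c,C$ and the symbols $\lesssim,\asymp$ refer to positive constants that depend at most on $d,\sigma,p$. We fix a real function $\varphi\in C_c^\infty((-\frac12,\frac12)^d)$ with $\varphi=1$ on $\frac12\Omega$. Given $M\ge1$, we put
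\[ w_k:=\max\{1,|k|/M\}^\sigma\qquad(k\in\Z^d). \]

\section{Upper bounds}\label{sec:upper}

\subsection{Preparations}

Let $\A^\sigma$ be the space of real functions $g$ on $\T^d$ with $\|g\|_{\A^\sigma}:=\sum_k(1+|k|)^\sigma|\widehat g(k)|<\infty$. The first lemma restates the localization argument of \cite[Section~2.1]{V}.

\begin{lemma}\label{lem:transfer}
(a) We have $\|\varphi f\|_{\A^\sigma}\lesssim\|f\|_{B^\sigma}$.

(b) Let $p<\infty$, $\beta>0$ and $\alpha\ge0$. If $s_m(V;L^p)\lesssim m^{-\beta}\ln^\alpha(e+m)$ holds for $V=\A^\sigma$, then it holds for $V=B^\sigma$. The same is true for $s_m^{\rm ran}$.
\end{lemma}

\begin{proof}
(a) If $F$ represents $f$, then $\widehat{\varphi f}(k)=(F*\widehat\varphi)(k)$, and $\sum_k(1+|k|)^\sigma|\widehat\varphi(k-\xi)|\lesssim(1+|\xi|)^\sigma$.

(b) Cut each half of $[-\frac12,\frac12]$ into consecutive intervals of lengths $2^{-n-2}$, $n\in\N_0$, starting at $0$. Up to a null set, this partitions $\Omega$ into boxes $\Psi(\frac12\Omega)$, with $2^d$ boxes for each $\n\in\N_0^d$. Here $\Psi$ is affine, maps $\Omega$ into itself, and has a diagonal linear part with entries $\pm2^{-n_i-1}$. A change of variables gives $\|f\circ\Psi\|_{B^\sigma}\le\|f\|_{B^\sigma}$.

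Recover $\varphi\cdot(f\circ\Psi)$ from $m_\n:=\lfloor c\,2^{-\|\n\|_1/(2p\beta)}m\rfloor$ samples, using the zero function if $m_\n=0$, and transfer the result to the box. For small $c$ this uses at most $m$ samples of $f$. By (a) and the triangle inequality, the (expected) error on the unit ball is at most
\[ C\sum_\n2^{-\|\n\|_1/p}(1+m_\n)^{-\beta}\ln^\alpha(e+m)\lesssim m^{-\beta}\ln^\alpha(e+m)\sum_\n2^{-\|\n\|_1/(2p)}.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:grid}
If $M\in\N$ and $g\in\A^\sigma$ vanishes on $M^{-1}\Z^d$, then $\sum_kw_k|\widehat g(k)|\lesssim M^{-\sigma}\|g\|_{\A^\sigma}$.
\end{lemma}

\begin{proof}
The coefficients of $g$ sum to zero over each residue class modulo $M$, and each class contains at most one $k$ with $\|k\|_\infty<M/2$. Hence the sum of $|\widehat g(k)|$ over these $k$ is at most the sum over all other $k$. For the other $k$, we have $1\le w_k\lesssim(|k|/M)^\sigma$. For the former, $w_k\lesssim1$.
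\end{proof}

\subsection{Upper bounds for $p<2$}

\begin{proposition}\label{prop:smallball}
Let $1\le p<2$ and $1\le M^d\le m$. Let $a_k$, $k\in\Z^d$, be measurable functions on $\Omega$ with $|a_k|\le1$, and let $x_1,\dots,x_m$ be independent and uniform in $\Omega$. There is a random variable $Z$ with $\EE Z\le2$ such that every $g=\sum b_ka_k$ with $\sum w_k|b_k|\le1$ and $g(x_1)=\dots=g(x_m)=0$ satisfies $\|g\|_{L^p}\le CZm^{-1/2}$.
\end{proposition}

\begin{proof}
Let $\mu$ be the empirical measure of the points. Put $\eta:=(2-p)/4$ and $q:=2/\eta$.

\step1{Nets} For $n\le m$, let $\mathcal G_n$ be the set of functions $\frac1n\sum_{l=1}^n\zeta_la_{k_l}$ with $\zeta_l\in\{0,\pm2,\pm2i\}$ and $\sum_lw_{k_l}\le8n$. We count multisets of pairs $(\zeta,k)$ by their generating function. With $\theta=n/m$ and $\sum_ke^{-w_k}\lesssim m$, this gives
\[ |\mathcal G_n|\le\theta^{-n}e^{8n}\prod_k(1-\theta e^{-w_k})^{-5}\le\exp\big(Cn\ln(em/n)\big). \]
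Each $g$ as in the statement equals $\EE[\zeta a_k]$ for a random pair $(\zeta,k)$ with $\EE w_k\le2$. Indeed, use the probabilities $|\operatorname{Re}b_k|/2$ and $|\operatorname{Im}b_k|/2$, and put the remaining mass on $(0,0)$. By Hoeffding's inequality, the mean $h$ of $n$ independent copies satisfies $\EE|g(x)-h(x)|^q\le Cn^{-q/2}$ for every $x$. By Markov's inequality, there is therefore $h\in\mathcal G_n$ with
\begin{equation}\label{eq:maurey}
\int|g-h|^q\,d(\leb+\mu)\le Cn^{-q/2}.
\end{equation}

\step2{Comparing the two measures} For $j\ge0$ with $2^j\le\sqrt m$, put $t_j:=2^j/\sqrt m$ and $n_j:=\lceil2^{(2\eta-2)j}m\rceil$. For $h\in\mathcal G_{n_j}$ let $E_{j,h}:=\{|h|>t_j\}$. Every measurable set $E$ satisfies $\EE e^{-m\mu(E)}\le e^{-m\leb(E)/2}$. Hence
\[ W:=\sum_j2^{-j-1}|\mathcal G_{n_j}|^{-1}\sum_{h\in\mathcal G_{n_j}}\exp\big(m\leb(E_{j,h})/2-m\mu(E_{j,h})\big) \]
has mean at most $1$. Put $Z:=1+\max\{0,\ln W\}$. Comparing a single term with $W$, we get
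\[ \leb(E_{j,h})\le2\mu(E_{j,h})+CZ(j+1)2^{(2\eta-2)j}\qquad\text{for all }j,h. \]

\step3{Completing the proof} Choose $h\in\mathcal G_{n_j}$ as in \eqref{eq:maurey}. Then $(\leb+\mu)(|g-h|>t_j)\le C4^{-j}$. Since $g$ vanishes at the points, also $\mu(E_{j,h})\le C4^{-j}$. Therefore
\[ \leb(|g|>2t_j)\le CZ(j+1)2^{(2\eta-2)j}. \]
Since $|g|\le1$ and $p+2\eta-2<0$, summing over $j$ gives $\|g\|_{L^p}^p\le CZm^{-p/2}$.
\end{proof}

\begin{theorem}\label{thm:small}
If $1\le p<2$, then $\EE\rad(X_m;B^\sigma,L^p)\lesssim m^{-1/2-\sigma/d}$.
\end{theorem}

\begin{proof}
We may work with $2m$ points. Let $M$ be the largest power of $2$ with $M^d\le m$, and let $r:=\lceil\sigma\rceil$.

\step1{Local fits from the first $m$ points} By Markov's inequality for polynomials, there is $H\in\N$ with the following property. If a set $Y\subset Q$ meets each of the $H^d$ congruent subcubes of a cube $Q$, then $\sup_Q|P|\le2\max_Y|P|$ for all polynomials $P$ of degree less than $r$.

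Call a half-open dyadic subcube $Q$ of $\Omega$ \emph{good} if its side is at least $1/M$ and each of its $H^d$ subcubes contains one of $x_1,\dots,x_m$. In that case, select the first such point in each subcube, and let $\Pi_Qu$ be the least squares polynomial fit to $u$ at the selected points. Then $\sup_Q|\Pi_Qu|\lesssim\sup_Q|u|$.

For $x\in\Omega$, let $Q$ be the smallest good cube containing $x$, let $\varrho(x)$ be its side, and put $Iu(x):=\Pi_Qu(x)$. If there is no such cube, put $\varrho(x):=1$ and $Iu(x):=0$. For almost every $x$ and $1\le2^j\le M$, we have $\PP(\varrho(x)>2^{-j})\le H^d\exp(-m2^{-jd}H^{-d})$. Hence
\begin{equation}\label{eq:radius}
\EE\|\varrho^\sigma\|_{L^s}\le C_s\,M^{-\sigma}\qquad(1\le s<\infty).
\end{equation}
Put $u_k(x):=e_k(x/2)$. Taylor's theorem and $\varrho\ge1/M$ give
\[ |u_k-Iu_k|\lesssim\min\{1,(1+|k|)\varrho\}^\sigma\le(1+|k|)^\sigma\varrho^\sigma/w_k . \]
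So the functions $a_k:=c\,w_k(u_k-Iu_k)/((1+|k|)\varrho)^\sigma$ satisfy $|a_k|\le1$.

\step2{Using the other $m$ points} Suppose that $\|f\|_{B^\sigma}\le1$ and that $f$ vanishes at all $2m$ points. Extend $f$ by the real part of its Fourier integral and apply Lemma~\ref{lem:transfer}(a) to $f(2\,\cdot)$. This gives $f=\sum c_ku_k$ on $\Omega$ with $\sum(1+|k|)^\sigma|c_k|\lesssim1$. Since $If=0$, we get $f/\varrho^\sigma=\sum b_ka_k$ with $\sum w_k|b_k|\lesssim1$.

Choose $p_1\in(p,2)$ and $s$ with $1/p=1/p_1+1/s$. Apply Proposition~\ref{prop:smallball} with exponent $p_1$, conditionally on the first $m$ points. By H\"older's inequality, $\|f\|_{L^p}\lesssim\|\varrho^\sigma\|_{L^s}Zm^{-1/2}$. Now take expectations and use \eqref{eq:radius}.
\end{proof}

\subsection{Upper bounds for $p\ge2$}\label{sub:large}

\begin{theorem}\label{thm:large}
If $2\le p<\infty$, then $s_m(B^\sigma;L^p)\lesssim m^{-\sigma/d}(\ln(e+m)/m)^{1/p}$.
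\end{theorem}

\begin{proof}
By Lemma~\ref{lem:transfer}, it suffices to treat $\A^\sigma$. Let $M\ge2$, $Q_j:=2^jM$ and $\Gamma_j:=Q_j^{-1}\Z^d/\Z^d$. Let $D_{j,l}$ be the difference operator of order $r=\lceil\sigma\rceil$ with step $1/Q_j$ in the $l$-th coordinate. Its Fourier multiplier $(e^{2\pi ik_l/Q_j}-1)^r$ is bounded by $C(|k|/Q_j)^\sigma$. Thus $\|(D_{j,l}g)|_{\Gamma_j}\|_A\lesssim Q_j^{-\sigma}$ whenever $\|g\|_{\A^\sigma}\le1$.

For $j\ge1$, take $X^{(j)}\subset\Gamma_j$ from Theorem~\ref{thm:discrete} with $\delta=2^{-j(d+\sigma)}$, so that $|X^{(j)}|\le4M^d2^{-j\sigma}$. Let $X$ consist of $\Gamma_0$ and all points needed to evaluate the differences $D_{j,l}g$ on $X^{(j)}$. Then $|X|\lesssim M^d$. If $\|g\|_{\A^\sigma}\le1$ and $g|_X=0$, Theorem~\ref{thm:discrete} gives
\begin{equation}\label{eq:diff}
\frac1{|\Gamma_j|}\sum_{x\in\Gamma_j}|D_{j,l}g(x)|^2\lesssim j^22^{-j\sigma}M^{-d-2\sigma}\ln M .
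\end{equation}

Let $I_jg$ be the trigonometric interpolant of $g$ on $\Gamma_j$ with frequencies in $P_j:=[-Q_j/2,Q_j/2)^d$. Let $u_j$ be the part of $I_jg$ with frequencies outside $P_{j-1}$. Then $I_jg-I_{j-1}g=u_j-I_{j-1}u_j$. Also $\|I_{j-1}u_j\|_{L^2}\le2^{d/2}\|u_j\|_{L^2}$, because aliasing merges at most $2^d$ frequencies.

At each frequency of $u_j$, the multiplier of some $D_{j,l}$ has modulus at least $1$. By Parseval's identity on $\Gamma_j$, $\|u_j\|_{L^2}^2$ is therefore at most the sum over $l$ of the left side of \eqref{eq:diff}. Since $I_0g=0$ and $I_jg\to g$, we obtain $\|g\|_{L^2}^2\lesssim M^{-d-2\sigma}\ln M$. Lemma~\ref{lem:grid} gives $\|g\|_{L^\infty}\lesssim M^{-\sigma}$. Now use $\|g\|_{L^p}^p\le\|g\|_{L^\infty}^{p-2}\|g\|_{L^2}^2$ and choose $M\asymp m^{1/d}$.
\end{proof}

\subsection{Upper bounds for randomized algorithms}

\begin{theorem}\label{thm:ran}
If $1\le p<\infty$, then $s_m^{\rm ran}(B^\sigma;L^p)\lesssim m^{-\lambda_p}$.
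\end{theorem}

\begin{proof}
It suffices to treat $\A^\sigma$ and $p\ge2$, and to use $3m$ samples, where $m=M^d\ge2$. Let $\W$ be the set of real functions $g$ with $\sum w_k|\widehat g(k)|\le1$. It is convex, and compact in the $\ell^1$ norm of the coefficients. Fix $q\ge4$ with $(q-2)\sigma>d$, so that $\sum_kw_k^{2-q}\lesssim m$.

\step1{One round} Let $g\in\W$ be unknown, let $h\in\W$ be the current estimate, and put $K:=m\|g-h\|_{L^2}^2$. Draw $n:=\lceil2^{-j}m\rceil$ new independent uniform points and compute
\[ y_k:=\widehat h(k)+\frac1n\sum_{l=1}^n(g-h)(x_l)\overline{e_k(x_l)}=:\widehat g(k)+\xi_k . \]
Each $\xi_k$ is a mean of independent centered variables that are bounded by $4$ and have variance at most $K/m$. Rosenthal's inequality gives
\[ \EE|\xi_k|^q\lesssim\Big(\frac K{mn}\Big)^{q/2}+\frac K{m\,n^{q-1}}\le m^{-q}\big((2^jK)^{q/2}+2^{j(q-1)}K\big). \]
The new estimate $h^+$ is the minimizer of $\|u\|_{L^2}^2-2\operatorname{Re}\sum_k\overline{\widehat u(k)}y_k$ over $u\in\W$. Put $z_k:=\widehat{h^+}(k)-\widehat g(k)$. Comparison with $u=g$ and H\"older's inequality yield
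\[ \|z\|_2^2\le2\sum_k|z_k\xi_k|\le2\Big(\sum_kw_k|z_k|\Big)^{1-2/q}\|z\|_2^{2/q}\Big(\sum_kw_k^{2-q}|\xi_k|^q\Big)^{1/q}. \]
Since $\sum w_k|z_k|\le2$, the quantity $K^+:=m\|z\|_2^2$ satisfies $\EE(K^+)^{q-1}\lesssim(2^jK)^{q/2}+2^{j(q-1)}K$. Therefore
\begin{equation}\label{eq:round}
\EE(1+K^+)\le C\,2^j(1+K)^{2/3}.
\end{equation}

\step2{Iteration} Start with $h=0$ and run the rounds $j=J,J-1,\dots,1$, where $J:=\lceil\log_2m\rceil$. This uses at most $2m$ points. By \eqref{eq:round} and Jensen's inequality, the final estimate $g^*\in\W$ satisfies
\[ \ln\EE\big(1+m\|g-g^*\|_{L^2}^2\big)\le\sum_{j\ge1}(2/3)^{j-1}\ln(C2^j)+(2/3)^J\ln(1+m)\le C. \]
Since $\|g-g^*\|_{L^\infty}\le2$, we get $\EE\|g-g^*\|_{L^p}\lesssim m^{-1/p}$.

\step3{Completing the proof} Let $\|f\|_{\A^\sigma}\le1$. Sample $f$ on $M^{-1}\Z^d/\Z^d$, and choose $f_0$ in the unit ball with the same values there. By Lemma~\ref{lem:grid}, $g:=cM^\sigma(f-f_0)$ lies in $\W$. Samples of $f$ determine samples of $g$, so we can output $f_0+(cM^\sigma)^{-1}g^*$. The expected error is at most $Cm^{-1/p-\sigma/d}$.
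\end{proof}

\section{Proof of Theorem~\ref{thm:discrete}}\label{sec:discrete}

In this section, constants depend only on $d$, and $L:=\ln N$. We use counting measure on $G$ and normalized Haar measure on the dual group $\widehat G$. With $\widehat f(\xi):=\sum_xf(x)\overline{\xi(x)}$, we have $\|f\|_A=\|\widehat f\|_1$.

The functions $\chi_x(\xi):=\operatorname{Re}\xi(x)+\operatorname{Im}\xi(x)$, $x\in G$, form a real orthonormal basis of $L^2(\widehat G)$ with $|\chi_x|\le\sqrt2$. For real $f$, the function $\widetilde f:=\sum_xf(x)\chi_x$ satisfies $\|\widetilde f\|_1\le\sqrt2\|f\|_A$.

Let $\Lev$ be the set of \emph{levels} $t=2^{-j}\ge N^{-1/2}$ with $j\in\N_0$; there are at most $L+1$ of them. Put $S_t:=\{t<|f|\le2t\}$. If $\|f\|_A\le1$, then the points outside all $S_t$ contribute at most $4$ to $\|f\|_2^2$. A \emph{code} is a map $b$ from the subsets of $G$ to $[0,\infty]$ with $\sum_Ve^{-b(V)}\le1$.

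\subsection{Descent inside prescribed sets}

For $V_t=G$, the next lemma is essentially the argument of \cite{BIK}.

\begin{lemma}\label{lem:descent}
Let $b_t$, $t\in\Lev$, be codes. There is $X\subset G$ with $|X|\le4\delta N$ and the following property. Let $f$ be real with $f|_X=0$ and $\|f\|_A\le1$, and let $V_t\subset G$ satisfy $t^2|V_t|\le B$ for all $t$. Then
\[ \delta\sum_tt^2|S_t\cap V_t|\lesssim L+\sum_tt^2b_t(V_t)+\ln(2+\|f\|_2^2)\ln(2+B). \]
\end{lemma}

\begin{proof}
On $\widehat G\times\{\pm1\}$, let $P_0$ be the uniform distribution, and put $\psi_x(\xi,\zeta):=\sqrt2\,\zeta\chi_x(\xi)\in[-2,2]$. Let $P_f$ have $P_0$-density $\sqrt2\max\{0,\zeta\widetilde f(\xi)\}+\alpha$, where $\alpha\in[0,1]$ makes the mass equal to $1$. Then $f(x)=\int\psi_x\,dP_f$. By Jensen's inequality, the relative entropy satisfies $D(P_f\|P_0)\le\ln(2+2\|f\|_2^2)$.

Start from $P=P_0$, write $g(x):=\int\psi_x\,dP$, and go through the levels in decreasing order. At level $t$, as long as there are $x\in V_t$ and a sign $\omega$ with $\omega(f(x)-g(x))>t/2$, multiply $P$ by $\exp(\omega t\psi_x/8)$ and renormalize. By Hoeffding's lemma, this lowers $D(P_f\|P)$ by at least $\frac t8\cdot\frac t2-2(\frac t8)^2=t^2/32$. If $Y_t$ is the multiset of pairs $(x,\omega)$ used at level $t$, then
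\begin{equation}\label{eq:steps}
\sum_tt^2|Y_t|\le32\ln(2+2\|f\|_2^2).
\end{equation}
When level $t$ is finished, the set $E_t:=\{x\in V_t:|g(x)|>t/2\}$ contains $S_t\cap V_t$ and contains no zero of $f$. It is determined by $t$ and $(V_s,Y_s)_{s\ge t}$. Give these data the cost
\[ \gamma_t:=\ln(4|\Lev|)+\sum_{s\ge t}\Big(b_s(V_s)+|Y_s|\ln(2+s^2|V_s|)+4s^{-2}\Big). \]
For $\theta=1/(2+s^2|V_s|)$, the sum of $\theta^{|Y|}$ over all multisets $Y$ in $V_s\times\{\pm1\}$ is $(1-\theta)^{-2|V_s|}\le\exp(4s^{-2})$. So the sum of $e^{-\gamma_t}$ over all possible data is at most $1/4$.

Let $X$ contain each point independently with probability $\delta$. It misses a given set $E$ with probability at most $e^{-\delta|E|}$. Hence, with probability at least $1/2$, we have $|X|\le4\delta N$, and $\delta|E_t|\le\gamma_t$ for all data with $E_t\cap X=\emptyset$. Multiply by $t^2$, sum over $t$, and use \eqref{eq:steps} and $\sum_{t\le s}t^2\le2s^2$.
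\end{proof}

In the next two subsections, $L$ is large and $K$ is a fixed number with $L\le K\le L^{6/5}$. The function $f$ is real, with $\|f\|_A\le1$ and $\|f\|_2^2=K$. We put $t_0:=\exp(-L^{1/10})$. A family of sets $V_t$ is called \emph{cheap} for given codes $b_t$ if
\[ \sum_tt^2b_t(V_t)\le CL\qquad\text{and}\qquad t^2|V_t|\le\exp(\sqrt L)\ \text{ for all }t. \]
The codes may depend on $K$ but not on $f$, and $C$ depends on neither.

\subsection{Covering the large values}

\begin{lemma}\label{lem:large}
There are codes $b_t$, $t\ge t_0$, such that for every $f$ as above some cheap family satisfies $\sum_{t\ge t_0}\|f\one_{S_t\setminus V_t}\|_2^2\le K/4$.
\end{lemma}

\begin{proof}
Let $\ell:=\lfloor K/10^4\rfloor$. Call $T\subset G$ a \emph{core} if every $x\in T$ has $\ell$ representations $x=x_1+x_2-x_3$ with $x_1,x_2,x_3\in T\setminus\{x\}$ whose sets $\{x_1,x_2,x_3\}$ are pairwise disjoint. Unions of cores are cores. Let $T_t$ be the largest core contained in $\{|f|>t\}$, and note that $\sum_tt^2|T_t|\le2K$.

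\step1{The points outside the cores} The set $S:=\bigcup_{t\ge t_0}(S_t\setminus T_t)$ contains no nonempty core. Indeed, such a core would lie in $T_t$ for the lowest level $t$ that it meets.

We can therefore remove the points of $S$ one at a time, always removing a point $x$ that has fewer than $\ell$ disjoint representations in the remaining set. Let $N(x)$ consist of $x$ and the terms of a maximal disjoint family, so that $|N(x)|\le3\ell$. In each solution of $x_1+x_2=x_3+x_4$ in $S$, if $x$ is the entry removed first, then one of the other three entries lies in $N(x)$.

Put $u:=|f|\one_S$, $u^-(x):=u(-x)$ and $\mathcal E:=\|u*u\|_2^2=\|u*u^-\|_2^2$. The Cauchy--Schwarz inequality gives
\[ \mathcal E\le4\sum_x\sum_{y\in N(x)}u(x)u(y)\big((u*u)(x+y)+2(u*u^-)(x-y)\big)\le12\sqrt{3\ell}\,\|u\|_2^2\sqrt{\mathcal E}. \]
Thus $h:=f\one_S$ satisfies $\|\widehat h\|_4^4\le\mathcal E\le432\,\ell\|h\|_2^4$. Moreover $\|h\|_2^2=\langle f,h\rangle\le\|\widehat f\|_{4/3}\|\widehat h\|_4$ and $\|\widehat f\|_{4/3}\le K^{1/4}$. Hence $\|h\|_2^2\le(432\,\ell K)^{1/2}\le K/4$.

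\step2{Describing a core} Let $T=T_t\ne\emptyset$ with $t\ge t_0$, so that $\ln(4|T|)\lesssim L^{1/10}$. Select the points of $T$ independently with probability $\rho:=(\ln(4|T|)/\ell)^{1/3}<1$. A given $x\in T$ has no representation by selected points with probability at most $(1-\rho^3)^\ell\le1/(4|T|)$. So there is $\Gamma=\{\gamma_1,\dots,\gamma_r\}\subset T$ with
\[ r\le2\rho|T|\qquad\text{and}\qquad T\subset V_t:=\Gamma+\Gamma-\Gamma . \]
For $x\in T$, fix $\nu(x)\in\Z^r$ with $\|\nu(x)\|_1\le3$ and $x=\sum_i\nu_i(x)\gamma_i$. For $x=\gamma_i$, take the $i$-th unit vector. Each representation $x=x_1+x_2-x_3$ in $T$ gives a relation $\sum v_i\gamma_i=0$, where $v=\nu(x)-\nu(x_1)-\nu(x_2)+\nu(x_3)$ and $\|v\|_1\le12$.

Let $\mathcal N\subset\R^r$ be the orthogonal complement of all these $v$, and put $n:=\dim\mathcal N$. The map $z\mapsto(\langle\nu(x),z\rangle)_{x\in T}$ embeds $\mathcal N$ in $\R^T$. Its image is fixed pointwise by the matrix that replaces $y(x)$ by the average of $y(x_1)+y(x_2)-y(x_3)$ over $\ell$ disjoint representations of $x$. The squared Hilbert--Schmidt norm of this matrix is at most $9|T|/\ell$. Hence $n\le9|T|/\ell$.

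\step3{The code} For given $r$ and $n$, there are at most $(2r+1)^{12r}$ systems of $r-n$ linearly independent vectors $v\in\Z^r$ with $\|v\|_1\le12$. Each system has at most $25^{dr}N^n$ solutions in $G^r$. To see this, lift the $\gamma_i$ to $\{0,\dots,Q-1\}^d$. Each relation becomes an equation in $\Z^d$ with right side in $Q\cdot\{-12,\dots,12\}^d$. Once the right sides are given, $n$ of the $\gamma_i$ determine the others.

So there is a code $b$ with $b(\emptyset)\le1$ and $b(V)\le nL+Cr\ln(2r)$ for every set $V$ arising in this way. Take $b_t:=b$, and take $V_t:=\emptyset$ if $T_t=\emptyset$. Then
\[ \sum_{t\ge t_0}t^2b(V_t)\lesssim1+\big(L/K+K^{-1/3}L^{2/15}\big)\sum_tt^2|T_t|\lesssim L+K^{2/3}L^{2/15}\lesssim L. \]
Finally, $|V_t|\le|T_t|^3\le\exp(CL^{1/10})$.
\end{proof}

\subsection{Covering the small values}

For $\phi:\widehat G\to\mathbb C$, let $\MM_\phi(x,y):=\int\phi\,\chi_x\chi_y$ be the matrix of multiplication by $\phi$, and let $\check\phi(x):=\int\phi(\xi)\xi(x)\,d\xi$. For every $y$, we have
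\begin{equation}\label{eq:matrix}
\|\MM_\phi\|_{2\to2}\le\|\phi\|_\infty,\qquad\sum_x|\MM_\phi(x,y)|^2\le2\|\phi\|_2^2,\qquad\sum_x|\MM_\phi(x,y)|^4\le16\|\check\phi\|_4^4 .
\end{equation}
The last bound follows from $\chi_x\chi_y=\operatorname{Re}\xi(x-y)+\operatorname{Im}\xi(x+y)$.

\begin{lemma}\label{lem:riesz}
Let $h:G\to\R$ satisfy $\|h\|_2^2\le K$ and $\|h\|_\infty\le t_0$, and put $a_y:=h(y)\chi_y/K$. Let $Y'$ contain each point independently with probability $1/K$, and define
\begin{equation}\label{eq:riesz}
\phi:=1-\exp\Big(i\sum_ya_y\Big),\qquad\phi':=1-\prod_{y\in Y'}\big(1+K(e^{ia_y}-1)\big).
\end{equation}
Then $\EE\phi'=\phi$ and $\EE\|\phi'\|_\infty^4\le C$. Moreover, for every $y$,
\[ \EE\sum_x|\MM_{\phi'}(x,y)|^2\,\one\{|\MM_{\phi'}(x,y)|>L^{-4}\}\le C/K. \]
\end{lemma}

\begin{proof}
Put $\mathcal R:=1-\phi'$. Independence gives $\EE\mathcal R=\exp(i\sum a_y)$. Since $|1+K(e^{ia}-1)|^2\le1+K^2a^2$, we have $\|\mathcal R\|_\infty\le\exp(\sum_{y\in Y'}h(y)^2)$. Hence $\EE\|\mathcal R\|_\infty^4\le e^8$.

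Fix $\xi_1,\dots,\xi_4\in\widehat G$. Let $\mathcal R_l:=\mathcal R(\xi_l)$ and $z_{y,l}:=e^{ia_y(\xi_l)}-1$, both conjugated if $l$ is even. Note that $|Kz_{y,l}|\le\sqrt2|h(y)|$. For $I\subset\{1,2,3,4\}$, the expectation $\EE\prod_{l\in I}\mathcal R_l$ is the product over $y$ of
\[ 1+\frac1K\Big(\prod_{l\in I}(1+Kz_{y,l})-1\Big)=\prod_{l\in I}(1+z_{y,l})\cdot\exp\Big((K-1)\sum_{l<l'\text{ in }I}z_{y,l}z_{y,l'}+O(|h(y)|^3)\Big). \]
With $\Delta(\xi,\xi'):=(K-1)\sum_ya_y(\xi)a_y(\xi')$, it follows that
\[ \EE\prod_{l\in I}\mathcal R_l=\prod_{l\in I}\EE\mathcal R_l\cdot\exp\Big(\sum_{l<l'\text{ in }I}\pm\Delta(\xi_l,\xi_{l'})+O(t_0K)\Big). \]
Here $|\EE\mathcal R_l|=1$ and $|\Delta|\le2$. In the alternating sum over $I$ the main terms cancel, so
\[ \Big|\EE\prod_{l=1}^4(\mathcal R_l-\EE\mathcal R_l)\Big|\lesssim t_0K+\sum_{l<l'}|\Delta(\xi_l,\xi_{l'})|. \]
Average this over the solutions of $\xi_1\overline{\xi_2}\xi_3\overline{\xi_4}=1$. The $\xi_l$ are then pairwise independent, and $\|\Delta\|_2\le t_0$ by orthonormality. We obtain $\EE\|\check{\phi'}-\check\phi\|_4^4\lesssim t_0K$.

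If $|z'|>L^{-4}$, then $|z'|^2\le4|z|^2+16L^8|z'-z|^4$ for every $z$. By \eqref{eq:matrix}, the expectation in the statement is thus at most $8\|\phi\|_2^2+CL^8t_0K$. It remains to note that $\|\phi\|_2^2\le\|\sum a_y\|_2^2\le1/K$.
\end{proof}

\begin{lemma}\label{lem:tiny}
There are codes $b_t$, $t<t_0$, such that for every $f$ as above some cheap family satisfies $\sum_{t<t_0}\|f\one_{S_t\setminus V_t}\|_2^2\le K/4$.
\end{lemma}

\begin{proof}
All levels in this proof are smaller than $t_0$. Let $\eps\in(0,1)$ be a small constant, chosen at the end. The constants in Steps~2 and~3 do not depend on $\eps$.

\step1{Choosing the sets} A \emph{record} at level $t$ consists of a level $s\ge t$, a number $v\in N^{-2}\Z\cap[0,1]$, sets $Y,Y'\subset G$, and a function $h:Y\cup Y'\to\pm\Lev$. Its length is $1+|Y|+|Y'|$. Put $a_y:=h(y)\chi_y/K$, multiplied by $v$ if $|h(y)|=s$, and define $\phi'$ by \eqref{eq:riesz}. With $\rho:=\min\{1,s/(t\eps^2K)\}$, the set of the record is
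\[ V:=\Big\{x\in G:\ \max_{y\in Y}|\MM_{\phi'}(x,y)|>L^{-4}\ \text{ or }\ \Big|\sum_{y\in Y}\MM_{\phi'}(x,y)h(y)\Big|\ge\rho L^{-2}t\Big\}. \]
The record is \emph{admissible} if $t^2|V|\le L^{12}$. There are at most $e^{CnL}$ lists of records of total length $n$. So there is a code $b_t$ that assigns at most $C(n+1)L$ to the union of the sets in any such list.

Start with $R_t:=S_t$. As long as some admissible record, of length $n$ and with set $V$, satisfies $|V\cap R_t|\ge\eps^4Kn+L^{-5}t^{-2}$, remove $V$ from $R_t$. Let $V_t$ be the union of the removed sets. There are at most $L^5K$ removals, of total length at most $|S_t|/(\eps^4K)$. Hence the family $(V_t)$ is cheap. The remainder $R_t=S_t\setminus V_t$ satisfies
\begin{equation}\label{eq:irr}
t^2|V\cap R_t|\le\eps^4Knt^2+L^{-5}\qquad\text{for every admissible record of length }n.
\end{equation}

\step2{A bilinear estimate} Put $h_t:=t\operatorname{sign}(f)\one_{R_t}$, $h:=\sum h_t$, $U_t:=\widetilde{h_t}/K$ and $U_{>s}:=\sum_{s'>s}U_{s'}$. Put also $\kappa_s:=s^2\sum_{s'\ge s}|R_{s'}|$. Then $\|h_s\|_2^2\le\kappa_s$ and $\sum_s\kappa_s\le2K$. Let $s=2^jt$ with $j\ge0$, let $v\in[0,1]$, and let $\phi:=1-\exp(i(U_{>s}+vU_s))$. We claim that
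\begin{equation}\label{eq:bilinear}
K^2\Big|\int\phi\,U_sU_t\Big|=|\langle\MM_\phi h_s,h_t\rangle|\lesssim\eps2^{-j/2}(\kappa_s+\kappa_t)+L^{-2}\kappa_t+KL^{-3}.
\end{equation}
Rounding $v$ to $N^{-2}\Z$ changes the left side by $O(1/N)$, so we may assume $v\in N^{-2}\Z$. Apply Lemma~\ref{lem:riesz} to $vh_s+\sum_{s'>s}h_{s'}$, with $Y'$ restricted to $\bigcup_{s'\ge s}R_{s'}$. Write $\MM:=\MM_{\phi'}$. It suffices to bound $\EE|\langle\MM h_s,h_t\rangle|$. The event $\|\phi'\|_\infty>L$ contributes at most $KL^{-3}\EE\|\phi'\|_\infty^4$. So fix $Y'$ with $\|\phi'\|_\infty\le L$.

For $x\in R_t$, let $N(x):=\{y\in R_s:|\MM(x,y)|>L^{-4}\}$. Let $E$ be the set of those $x\in R_t$ for which
\[ |N(x)|\ge1/\rho\qquad\text{or}\qquad\Big|\sum_{y\in R_s\setminus N(x)}\MM(x,y)h(y)\Big|\ge2L^{-2}t . \]
Let $Y$ contain each point of $R_s$ independently with probability $\rho$. By \eqref{eq:matrix}, the resulting record has $t^2|V|\le2KL^{10}+K^3L^6$, so it is admissible.

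Each $x\in E$ lies in $V$ with probability at least $c$. This is clear if $\rho=1$ or $|N(x)|\ge1/\rho$. Otherwise consider $Z:=\sum_{y\in Y\setminus N(x)}\MM(x,y)h(y)$. Its independent summands are bounded by $L^{-4}s\le2\rho L^{-2}t\le|\EE Z|$, and so $\EE|Z|^4\lesssim(\EE|Z|^2)^2$. By the Paley--Zygmund inequality, $|Z|\ge\rho L^{-2}t$ with probability at least $c$. In that event $x\in V$, whether or not $Y$ meets $N(x)$.

Averaging \eqref{eq:irr} over $Y$, we get $t^2|E|\lesssim\eps^4Kt^2(1+|Y'|+\rho|R_s|)+L^{-5}$. Set $E:=\emptyset$ if $\|\phi'\|_\infty>L$. Since $\EE|Y'|=\kappa_s/(s^2K)$, it follows that
\[ \EE\,t^2|E|\lesssim\eps^22^{-j}\kappa_s+L^{-5}. \]
The points of $E$ contribute at most $\|\phi'\|_\infty(\kappa_s\,t^2|E|)^{1/2}$ to $|\langle\MM h_s,h_t\rangle|$. In expectation this is at most $C(\eps2^{-j/2}\kappa_s+KL^{-3})$.

For $x\in R_t\setminus E$, we have $|N(x)|\le\eps^2K2^{-j}$. By the Cauchy--Schwarz inequality, these points contribute at most
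\[ 2L^{-2}\kappa_t+st\,\big(\eps^2K2^{-j}|R_t|\big)^{1/2}\Big(\sum_{y\in R_s}\sum_x|\MM(x,y)|^2\,\one\{|\MM(x,y)|>L^{-4}\}\Big)^{1/2}. \]
By Lemma~\ref{lem:riesz}, the second term has expectation at most $C\eps2^{-j/2}\sqrt{\kappa_s\kappa_t}$. This proves \eqref{eq:bilinear}.

\step3{Completing the proof} Let $\Theta(u):=\cos u-1+u^2/2\asymp\min\{u^2,u^4\}$ and $U:=\sum_tU_t$. Since $\Theta(0)=\Theta'(0)=0$, telescoping twice gives
\[ \Theta(U)=\sum_t\int_0^1\Big(\sum_{s>t}\int_0^1\Theta''(U_{>s}+vU_s)U_s\,dv+\int_0^u\Theta''(U_{>t}+vU_t)U_t\,dv\Big)U_t\,du . \]
Here $\Theta''(U_{>s}+vU_s)=\operatorname{Re}\phi$, with $\phi$ as in Step~2. Summing \eqref{eq:bilinear} over the $O(L^2)$ pairs $s\ge t$, we obtain $\int\Theta(U)\lesssim(\eps+1/L)/K\lesssim\eps/K$ for large $L$. With $\alpha:=\eps^{1/4}$, this gives $\|U\one_{|U|>\alpha}\|_2^2\lesssim\alpha^{-2}\eps/K=\alpha^2/K$. Therefore
\[ \sum_t\|f\one_{R_t}\|_2^2\le2\langle f,h\rangle=2K\int\widetilde f\,U\le2K\big(\sqrt2\,\alpha+\sqrt K\,\|U\one_{|U|>\alpha}\|_2\big)\lesssim\alpha K. \]
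For small $\eps$, the left side is at most $K/4$.
\end{proof}

\subsection{Completing the proof}

First apply Lemma~\ref{lem:descent} with $V_t=G$ and $b_t(G)=0$. For $f|_X=0$ and $\|f\|_A\le1$, it gives $\|f\|_2^2\lesssim\delta^{-1}L\ln(2+\|f\|_2^2)$, and hence $\|f\|_2^2\lesssim\delta^{-1}L\ln(2+L/\delta)$. This proves Theorem~\ref{thm:discrete} if $L$ is bounded or $\delta\le L^{-1/10}$.

Otherwise put $K:=C_0L/\delta$ with a large constant $C_0$, so that $L\le K\le L^{6/5}$ for large $L$. Take the codes from Lemmas~\ref{lem:large} and~\ref{lem:tiny}, and the corresponding set $X$ from Lemma~\ref{lem:descent}. Suppose that $f|_X=0$, $\|f\|_A\le1$ and $\|f\|_2^2\ge K$. After scaling down, $\|f\|_2^2=K$. The two lemmas give a cheap family with
\[ 4\sum_tt^2|S_t\cap V_t|\ge K-K/4-K/4-4\ge K/4 . \]
By Lemma~\ref{lem:descent}, $C_0L=\delta K\lesssim L+\sqrt L\,\ln(2+K)\lesssim L$, with constants independent of $C_0$. This is impossible for large $C_0$. \qed

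\section{Lower bounds}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $2\le p<\infty$, then $s_m(B^\sigma;L^p)\gtrsim\Lambda_p(m)\,m^{-\lambda_p}$. If $2\le p\le\infty$, then $\EE\rad(X_m;B^\sigma,L^p)\gtrsim(\ln m/m)^{\lambda_p}$.
\end{theorem}

\subsection{Preparations}

Divide $\Omega$ into $M^d$ congruent open cells with centers $z_n$, $n\in\{1,\dots,M\}^d$. The following estimate is contained in the proof of \cite[Lemma~3.3]{V}.

\begin{lemma}\label{lem:bumps}
Let $a\ne0$ be a real sequence supported on the indices of cells that contain no point of $X$. Then
\[ \rad(X;B^\sigma,L^p)\gtrsim M^{-\sigma-d/p}\,\|a\|_{\ell^p}\Big/\Big\|\sum a_ne_n\Big\|_{L^1(\T^d)}. \]
\end{lemma}

\begin{proof}
The function $f:=\sum a_n\varphi(M(\cdot-z_n))$ vanishes on $X$, and $\|f\|_{L^p}=M^{-d/p}\|\varphi\|_{L^p}\|a\|_{\ell^p}$. Moreover $|\widehat f(M\xi)|=M^{-d}|\widehat\varphi(\xi)|\,|\sum a_ne_n(-\xi)|$. The last factor is periodic and $\widehat\varphi$ decays rapidly. Hence $\|f\|_{B^\sigma}\lesssim M^\sigma\|\sum a_ne_n\|_{L^1(\T^d)}$.
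\end{proof}

We also use the following result \cite[Theorem~1.2]{KM}. If $u\ge1$ and $S\subset\{1,\dots,M\}$ has at least $2^{-u}M$ elements, then there are at least $2^{-C_1u^{12}}M^2$ pairs $(z,h)\in\Z^2$ with $z-h,z,z+h\in S$. Here $C_1$ is an absolute constant.

\begin{lemma}\label{lem:patterns}
Let $2\le p<\infty$, let $M$ be large, and let $S\subset\{1,\dots,M\}$ satisfy $|S|\ge M/2$. Then $S$ supports a real sequence $a\ne0$ with $\|a\|_{\ell^p}\gtrsim\Lambda_p(M)\,\|\sum a_ne_n\|_{L^1(\T)}$.
\end{lemma}

\begin{proof}
\step1{Finding a pattern} If $p<p_0$, put $D:=\{0,1\}$ and $\Phi(u):=2u$. Otherwise put $D:=\{-1,0,1\}$ and $\Phi(u):=C_1u^{12}$. In both cases, a subset of $\{1,\dots,M\}$ of density at least $2^{-u}$ contains $z+Dh$ for at least $2^{-\Phi(u)}M^2$ pairs $(z,h)$.

Define $u_0:=1$ and $u_{l+1}:=\Phi(u_l)+2$. Let $k$ be the largest index with $u_k\le\frac12\log_2M$. Then $2^k\asymp\ln M$ in the first case, and $12^k\asymp\ln\ln M$ in the second.

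We construct integers $h_1,\dots,h_k$ and sets $S_0:=S$ and $S_l:=\{z:z+Dh_l\subset S_{l-1}\}$ with $|S_l|\ge2^{-u_l}M$. We require that the $h_l$ satisfy no nontrivial linear relation with integer coefficients in $[-k,k]$. When $h_l$ is chosen, this excludes at most $k(2k+1)^k\le M^{1/4}$ values, which account for at most $M^{5/4}$ pairs $(z,h)$. As $2^{-\Phi(u_{l-1})}M^2\ge M^{3/2}$, at least half of the pairs remain. They involve at most $2M$ values of $h$, so one of these gives $|S_l|\ge2^{-u_l}M$.

For $z\in S_k$, the points $z+\sum_l\omega_lh_l$ with $\omega\in D^k$ are distinct and lie in $S$.

\step2{The case $p<p_0$} Let $\sum a_ne_n:=e_z\prod_l(1+e_{h_l})$, so that $\|a\|_{\ell^p}=2^{k/p}$. From the Fourier series
\[ |1+e_1|=\frac4\pi\sum_{j\in\Z}\frac{(-1)^{j+1}}{4j^2-1}\,e_j \]
we get $|1+e_1|\le P$ for a trigonometric polynomial $P$ of degree $k$ with mean $\frac4\pi(1+\frac1{2k+1})$. By the choice of the $h_l$, the mean of $\prod_lP(h_l\,\cdot)$ is the product of the means. So $\|\sum a_ne_n\|_{L^1}\le\sqrt e\,(4/\pi)^k$. The ratio of the two norms is therefore at least $c\,2^{k(1/p-1/p_0)}\asymp\Lambda_p(M)$.

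\step3{The case $p\ge p_0$} Let $\sum a_ne_n:=e_z\prod_l(1+\operatorname{Re}e_{h_l})$. The product is nonnegative and has mean $1$, so $\|\sum a_ne_n\|_{L^1}=1$. On the other hand, $\|a\|_{\ell^p}=(1+2^{1-p})^{k/p}=(12^k)^{\beta_p}\asymp\Lambda_p(M)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We may assume that $m$ is large. Given a set $X$ of at most $m$ points, take $M:=\lceil(2m)^{1/d}\rceil$. At least half of all cells contain no point of $X$. So the same holds in some row of $M$ cells parallel to the first axis. Apply Lemma~\ref{lem:patterns} to the empty cells of this row, and then apply Lemma~\ref{lem:bumps}. Since $\Lambda_p(M)\asymp\Lambda_p(m)$, this proves the first claim.

For the second claim, take $M:=\lceil(4m/\ln m)^{1/d}\rceil$. A given cell contains no point of $X_m$ with probability $(1-M^{-d})^m\ge m^{-1/2}$. So the expected number of empty cells tends to infinity. The events that different cells are empty are negatively correlated, so the variance of this number is at most its mean. By Chebyshev's inequality, there is an empty cell with probability tending to $1$. Now apply Lemma~\ref{lem:bumps} with a single nonzero coefficient. \qed

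\begin{remark*}
Suppose that the empty cells of a row contain an arithmetic progression of length $\ell$. Lemma~\ref{lem:bumps}, applied to the coefficients of a Fej\'er kernel, then gives the factor $\ell^{1/p}$. So if $(\ln m)^{1/p}$ in Theorem~\ref{thm:main} could be replaced by $(\ln m)^{\gamma/p}$ for some $\gamma<1$, then there would be subsets of $\{1,\dots,M\}$ of density $\frac12$ without progressions of length $C(\ln M)^\gamma$. Random sets do not have this property. We leave the exact deterministic order for $2\le p<\infty$ open.
\end{remark*}

\end{document}
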